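\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\def\ZZ{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\D{{\mathsf D}}
\def\dstar{{\mathsf d}^*}
\def\s{{\mathsf s}}
\def\bx{\mathbin{\square}}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Zero-sums of prescribed length in finite abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite abelian group with Davenport constant $\D(G)$, and let $q$ be a multiple of its exponent. Gao showed that any $q+\D(G)-1$ elements of $G$ contain $q$ elements with sum zero if $q\geq |G|$, and it is conjectured that $q\geq \D(G)$ suffices. We prove this conjecture up to a logarithmic factor: for every $G$ it suffices that $q\geq 2\D(G)\log_2|G|$. The main step is a sharp isoperimetric inequality which holds for all generating sets of $G$.
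\end{abstract}

\maketitle

\section*{Introduction}
Let $G\neq 0$ be a finite abelian group, and write $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $1<n_1\mid\cdots\mid n_r$. Here $C_n$ is the cyclic group of order $n$, and $n_r=\exp(G)$. For a positive multiple $q$ of $\exp(G)$ one denotes by $\s_q(G)$ the least integer $N$ such that every sequence of $N$ elements of $G$ has a subsequence of length $q$ with sum zero. In 1961, Erd\H{o}s, Ginzburg and Ziv \cite{EGZ} proved that $\s_n(C_n)=2n-1$.

The {\em Davenport constant} $\D(G)$ is the least $N$ such that every sequence of $N$ elements of $G$ has a nonempty subsequence with sum zero. One has
\[
\D(G)-1\geq \dstar(G):=\sum_{i=1}^r(n_i-1)\geq \log_2|G|,
\]
and it is easy to see that $\s_q(G)\geq q+\D(G)-1$. Gao \cite{G1,G2} showed that
\begin{equation}\label{formula}
\s_q(G)=q+\D(G)-1
\end{equation}
if $q\geq |G|$, and that \eqref{formula} fails if $q<\D(G)$. Gao, Han, Peng and Sun \cite{GHPS} conjectured that \eqref{formula} holds for all $q\geq \D(G)$. The two thresholds are far apart. For $G=C_n^r$ with $n$ fixed, $\D(G)$ grows linearly in $r$, while $|G|$ grows exponentially.

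Most work on this problem concerns $p$-groups, where $\D(G)$ is known and polynomial methods are available; see the papers of Kubertin \cite{Ku}, He \cite{He}, Han and Zhang \cite{HZ}, Sidorenko \cite{Si} and Grynkiewicz \cite{Gr}. For other groups there are upper bounds for $\s_q(G)$, and \eqref{formula} is known for certain groups of large exponent \cite{GHPS,HZ,He}. To our knowledge, $q\geq |G|$ has remained the best sufficient condition that applies to all groups. One difficulty is that \eqref{formula} is an exact formula in terms of a number which is unknown even for $C_n^r$.

For a positive integer $n$, let $\Omega(n)$ and $\omega(n)$ be the number of prime factors of $n$, counted with and without multiplicity. We set
\[
\lambda(G)=\Omega(|G|)+\omega(|G|)-1<2\log_2|G|.
\]
In Theorem~\ref{main} it is shown that \eqref{formula} holds for every $G$ as soon as
\[
q\geq \lambda(G)\,\dstar(G).
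\]
Thus the conjectured threshold is correct up to a factor $2\log_2|G|$. In particular, the true threshold is at most $2\D(G)^2$. For $G=C_6^r$ the condition $q\geq 6^r$ is replaced by $q\geq 5r(2r+1)$. We do not prove the full conjecture: our argument says nothing about the range $\D(G)\leq q<\lambda(G)\dstar(G)$.

The proof rests on a result about sumsets. Klopsch and Lev \cite{KL} proved that if $A$ generates $G$ and $0\in A$, then the $\dstar(G)$-fold sum $A+\cdots+A$ is equal to $G$. In Corollary~\ref{cover} we show that the summands may be different generating sets. This follows from Theorem~\ref{isoperimetric}, according to which every generating set expands the subsets of $G$ at least as fast as they expand in the grid with sides $n_1,\ldots,n_r$. The technique is compression, as used for graphs and for sumsets by Bollob\'as and Leader \cite{BL1,BL2}.

To apply this to a sequence we need many disjoint generating sets among its terms. They are provided by the base packing theorem for matroids. The last step is to cover a subgroup $H$ with $\dstar(H)$ summands and to use the Davenport constant of $G/H$. This strategy appears in the work of Grynkiewicz, Marchan and Ordaz \cite{GMO}, for sequences of length at least $|G|$. We conclude with an application to the normality of toric rings, see Corollary~\ref{normal}.

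\section{Operations on digraphs and grids}

Let $\Gamma$ be a finite digraph. For a set $X$ of vertices, let $N(X)$ be the union of $X$ and the set of heads of all arcs which start in $X$. We set $\partial X=N(X)\setminus X$ and
\[
\varphi_\Gamma(s)=\min\{|N(X)|\colon |X|=s\}.
\]
The function $\varphi_\Gamma$ is nondecreasing. We write $\Gamma\succeq\Gamma'$ if $\Gamma$ and $\Gamma'$ have the same number of vertices and $\varphi_\Gamma(s)\geq\varphi_{\Gamma'}(s)$ for all $s$.

The {\em product} $\Gamma\bx\Gamma'$ has as vertices the pairs $(v,v')$, and an arc of the product moves one of the two components along an arc of the corresponding factor. For positive integers $m_1,\ldots,m_r$, the {\em grid} $B(m_1,\ldots,m_r)$ has the vertex set $\prod_{i=1}^r\{0,\ldots,m_i-1\}$. Two of its vertices are joined by arcs in both directions if they differ by a unit vector. Up to isomorphism, the grid does not change if the $m_i$ are permuted or if entries equal to $1$ are omitted. For a vertex $x$ we put $|x|=\sum_ix_i$.

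We will use the vertex isoperimetric theorem for grids, due to Moghadam \cite{Mo} and to Bollob\'as and Leader \cite{BL1}. For grids with unequal sides see also \cite{OS}.

\begin{Theorem}\label{grid}
The vertices of a grid $B$ admit a total order with the following properties, where $I_s$ denotes the set of the first $s$ vertices:
\begin{itemize}
\item[{\em (a)}] if $|x|<|y|$, then $x$ precedes $y$;
\item[{\em (b)}] $N(I_s)=I_{\varphi_B(s)}$ for all $s$.
\end{itemize}
\end{Theorem}

The first lemma allows us to replace the fibers of a digraph by grids.

\begin{Lemma}\label{fiber}
Let $\Gamma$ and $R$ be digraphs, let $B$ be a grid, and suppose that the vertex set of $\Gamma$ is the disjoint union of sets $F_v$, indexed by the vertices of $R$. Assume that
\begin{itemize}
\item[{\em (i)}] the digraph $\Gamma_v$ induced on $F_v$ satisfies $\Gamma_v\succeq B$ for all $v$;
\item[{\em (ii)}] for each arc $u\to v$ of $R$ with $u\neq v$ there is a bijection $f\colon F_u\to F_v$ such that $x\to f(x)$ is an arc of $\Gamma$ for all $x\in F_u$.
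\end{itemize}
Then $\Gamma\succeq B\bx R$. In particular, $\Gamma'\succeq B$ implies $\Gamma'\bx R\succeq B\bx R$.
\end{Lemma}

\begin{proof}
Let $X$ be a set of vertices of $\Gamma$, and put $s_v=|X\cap F_v|$. By (i) and (ii), the set $N(X)\cap F_v$ has at least
\[
t_v=\max\bigl(\{\varphi_B(s_v)\}\cup\{s_u\colon u\to v \text{ is an arc of } R\}\bigr)
\]
elements. Consider the subset $X'=\bigcup_v I_{s_v}\times\{v\}$ of $B\bx R$. By Theorem~\ref{grid}(b), the part of $N(X')$ which lies over $v$ is a union of initial segments, and the largest of them has $t_v$ elements. Hence $|X'|=|X|$ and $|N(X')|\leq |N(X)|$, as desired.
\end{proof}

Next we compare two rectangles of the same area.

\begin{Lemma}\label{rectangle}
Let $a,b,a',b'$ be positive integers with $ab=a'b'$ and $b'\geq\max\{a,b\}$. Then $B(a,b)\succeq B(a',b')$.
\end{Lemma}

\begin{proof}
Note that $a'\leq\min\{a,b\}\leq b'$. Let $X=I_s$ be an initial segment of $B(a,b)$. We have to find a subset $X'$ of $B(a',b')$ with $|X'|=s$ and $|\partial X'|\leq|\partial X|$.

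Suppose first that $|\partial X|\geq a'$. Fill the $b'$ parallel lines of length $a'$ of $B(a',b')$ one after the other, and let $X'$ consist of the first $s$ points. Then $|\partial X'|\leq a'$, and we are done.

Now let $|\partial X|<a'$. A row or column which meets both $X$ and its complement $Y$ contains a point of $\partial X$. Since $a,b\geq a'$, some row and some column contain no such point. These two lines intersect, so that either both are contained in $Y$ or both are contained in $X$.

In the first case, each row or column which meets $X$ also meets $Y$. Thus $X$ meets fewer than $a'$ rows and fewer than $a'$ columns. By Theorem~\ref{grid}(a), $X$ is closed under decreasing a coordinate, and so $X\subset\{0,\ldots,a'-2\}^2$. Hence $X'=X$ is also a subset of $B(a',b')$, and it has the same boundary there.

In the second case, the same argument shows that $Y$ is contained in the square of $(a'-1)^2$ points at the top corner of $B(a,b)$. Let $Y'$ be the translate of $Y$ at the top corner of $B(a',b')$, and let $X'$ be its complement. Then $|X'|=a'b'-|Y|=s$. The set $\partial X$ consists of the points of $Y$ with a neighbor outside $Y$. All neighbors of points of $Y$ lie in the top square of $(a')^2$ points, which is present in both grids. Therefore $|\partial X'|=|\partial X|$.
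\end{proof}

\section{Sums of generating sets}

Let $H$ be a finite abelian group and $A\subset H$ with $0\in A$. The Cayley digraph $\Cay(H,A)$ has the arcs $x\to x+a$ with $x\in H$ and $a\in A$. In this digraph $N(X)=X+A$.

If $H$ is not a $p$-group, a minimal generating set of $H$ may have more elements than $H$ has invariant factors. The next result shows that no generating set expands more slowly than the standard one.

\begin{Theorem}\label{isoperimetric}
Let $H\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1\mid\cdots\mid n_r$, and let $A$ be a generating set of $H$ with $0\in A$. Then $\Cay(H,A)\succeq B(n_1,\ldots,n_r)$.
\end{Theorem}

\begin{proof}
We proceed by induction on $|H|$, the case $H=0$ being trivial. Choose $0\neq a\in A$, and let $K$ be the subgroup generated by $a$ and $m$ its order. Write $H/K\cong C_{n_1'}\oplus\cdots\oplus C_{n_r'}$ with $n_1'\mid\cdots\mid n_r'$, where some of the $n_i'$ may be equal to $1$. Let $\bar A$ be the image of $A$ in $H/K$.

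We apply Lemma~\ref{fiber} to the partition of $H$ into the cosets of $K$. Each coset carries a directed cycle of length $m$. Hence every nonempty proper subset of a coset has a boundary point in this coset, which gives (i) with $B=B(m)$. The translations by the elements of $A$ give (ii) with $R=\Cay(H/K,\bar A)$. Using the induction hypothesis and Lemma~\ref{fiber} once more, we obtain
\begin{equation}\label{step}
\Cay(H,A)\succeq B(m)\bx\Cay(H/K,\bar A)\succeq B(m,n_1',\ldots,n_r').
\end{equation}

We claim that
\begin{equation}\label{interlace}
n_{i-1}\mid n_i'\mid n_i\quad\text{for } i=1,\ldots,r,
\end{equation}
where $n_0=1$. Indeed, let $p$ be a prime and $j\geq 1$. The number of indices $i$ with $p^j\mid n_i$ is the dimension of $U/pU$ over $\FF_p$, where $U=p^{j-1}H$. The group $p^{j-1}(H/K)$ is isomorphic to the quotient of $U$ by the cyclic group $U\cap K$. Hence the number of indices $i$ with $p^j\mid n_i'$ is either the same or smaller by one. Since both sequences increase with respect to divisibility, $p^j\mid n_i'$ implies $p^j\mid n_i$, and $p^j\mid n_{i-1}$ implies $p^j\mid n_i'$. This proves \eqref{interlace}.

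Set $m_i=\prod_{j\leq i}(n_j/n_j')$ for $i=0,\ldots,r$. Then $m_0=1$ and $m_r=m$. By \eqref{interlace}, the $m_i$ are integers with
\[
m_i\leq\prod_{j\leq i}\frac{n_j}{n_{j-1}}=n_i.
\]
Moreover, $n_i'\leq n_i$ and $m_in_i'=m_{i-1}n_i$. Thus Lemma~\ref{rectangle} yields $B(m_i,n_i')\succeq B(m_{i-1},n_i)$. By Lemma~\ref{fiber} it follows that
\[
B(m_i,n_1',\ldots,n_i',n_{i+1},\ldots,n_r)\succeq B(m_{i-1},n_1',\ldots,n_{i-1}',n_i,\ldots,n_r).
\]
These relations for $i=r,r-1,\ldots,1$, together with \eqref{step}, give the assertion.
\end{proof}

The lower bound for $|X+A|$ in Theorem~\ref{isoperimetric} depends only on $|X|$ and $H$. It can therefore be iterated with a new set $A$ in each step. We say that a nonempty set $A\subset H$ {\em affinely generates} $H$ if the differences of its elements generate $H$.

\begin{Corollary}\label{cover}
Let $e=\dstar(H)$, and suppose that each of the sets $A_1,\ldots,A_e$ affinely generates $H$. Then $A_1+\cdots+A_e=H$.
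\end{Corollary}

\begin{proof}
After translating the sets, we may assume that $0\in A_t$ for all $t$. Let $B=B(n_1,\ldots,n_r)$ be the grid of Theorem~\ref{isoperimetric}, and let $b_t$ be the number of its vertices $x$ with $|x|\leq t$. These vertices form an initial segment, so that $\varphi_B(b_t)=b_{t+1}$ by Theorem~\ref{grid}. Since $b_0=1$, Theorem~\ref{isoperimetric} and induction on $t$ show that $|A_1+\cdots+A_t|\geq b_t$. Finally, $b_e=|H|$.
\end{proof}

\begin{Example}
Let each $A_t$ consist of $0$ and the standard generators of $C_{n_1}\oplus\cdots\oplus C_{n_r}$. The element $(n_1-1,\ldots,n_r-1)$ does not belong to a sum of fewer than $\dstar(H)$ of these sets. Hence the number of summands in Corollary~\ref{cover} is best possible for every $H$.
\end{Example}

\section{The constant $\s_q(G)$}

In this section $G\neq 0$, and $g_1,\ldots,g_N$ is a sequence of elements of $G$. For $T\subset[N]=\{1,\ldots,N\}$ we write $\sigma(T)=\sum_{i\in T}g_i$. A sequence is called {\em zero-sum free} if none of its nonempty subsequences has sum zero. We begin with three known facts.

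\begin{Lemma}\label{basic}
Let $H$ be a subgroup of $G$ and $q$ a positive multiple of $\exp(G)$. Then
\begin{itemize}
\item[{\em (a)}] $\dstar(H)\leq\dstar(G)$ and $\dstar(H)+\D(G/H)\leq\D(G)$;
\item[{\em (b)}] $\s_q(G)\geq q+\D(G)-1$;
\item[{\em (c)}] if equality holds in {\em (b)}, then $q\geq\D(G)$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The invariant factors of $H$, counted from the largest one, divide those of $G$. This gives the first inequality. Repeating each standard generator of $H$ one time less than its order, we get a zero-sum free sequence of length $\dstar(H)$. It remains zero-sum free if we append a lift of a zero-sum free sequence over $G/H$ of length $\D(G/H)-1$.

(b) Take $q-1$ zeros and a zero-sum free sequence of length $\D(G)-1$.

(c) Append to a zero-sum free sequence of length $\D(G)-1$ the negative of its sum. The resulting sequence has no proper nonempty subsequence with sum zero. If $q<\D(G)$, then adding $q-1$ zeros gives a sequence of length $q+\D(G)-1$ without $q$ terms of sum zero.
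\end{proof}

We recall the base packing theorem of Edmonds and Fulkerson \cite{EF}: matroids $M_1,\ldots,M_t$ on a finite set $E$ have pairwise disjoint bases if and only if
\begin{equation}\label{packing}
|E\setminus X|\geq\sum_{i=1}^t\bigl(\rk_{M_i}(E)-\rk_{M_i}(X)\bigr)\quad\text{for all } X\subset E.
\end{equation}
Combined with Corollary~\ref{cover} it yields

\begin{Theorem}\label{coset}
Let $m\geq\dstar(G)$ and $N\geq m+\lambda(G)\dstar(G)$. Then there exist a subgroup $H$ of $G$ and an element $g\in G$ such that the set $E=\{i\in[N]\colon g_i\in g+H\}$ satisfies
\[
\{\sigma(T)\colon T\subset E,\ |T|=j\}=jg+H\quad\text{for all } j \text{ with } \dstar(H)\leq j\leq m.
\]
\end{Theorem}

\begin{proof}
Put $d=\dstar(G)$. Among all cosets $g+H$ of all subgroups of $G$ choose one for which
\[
|\{i\colon g_i\in g+H\}|-d\,\Omega(|H|)
\]
is maximal. Subtracting $g$ from all terms, we may assume that $g=0$. Comparison with the coset $G$ gives
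\begin{equation}\label{large}
|E|\geq N-d\,\Omega(|G|)+d\,\Omega(|H|)\geq m+d\bigl(\Omega(|H|)+\omega(|G|)-1\bigr).
\end{equation}
If $H=0$, then $|E|\geq m$ and the assertion is clear. So let $H\neq 0$, and put $e=\dstar(H)$. Then $e\leq d\leq m$.

For $\emptyset\neq X\subset E$, let $K_X$ be the subgroup of $H$ generated by the differences $g_i-g_{i'}$ with $i,i'\in X$. The terms indexed by $X$ lie in one coset of $K_X$. Thus the choice of $H$ implies
\begin{equation}\label{spread}
|E\setminus X|\geq d\,\Omega(|H/K_X|).
\end{equation}
In particular, $K_E=H$.

For each prime $p$ dividing $|H|$, let $M_p$ be the matroid on $E$ represented by the vectors $(1,\bar g_i)\in\FF_p\oplus H/pH$, and let $\rk_p$ be its rank function. For nonempty $X$ we have
\[
\rk_p(X)=1+\dim_{\FF_p}(K_X+pH)/pH.
\]
Set $\rho=\sum_p\rk_p(E)$. Then $\rho\leq\omega(|G|)+\Omega(|H|)$, and \eqref{large} gives
\begin{equation}\label{room}
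|E|\geq m+e(\rho-1)\geq e\rho.
\end{equation}

We check \eqref{packing} for the family consisting of $e$ copies of each $M_p$. For $X=\emptyset$ it follows from \eqref{room}. For $X\neq\emptyset$ we obtain from \eqref{spread} that
\begin{align*}
e\sum_p\bigl(\rk_p(E)-\rk_p(X)\bigr)&=e\sum_p\dim_{\FF_p}H/(K_X+pH)\\
&\leq d\,\Omega(|H/K_X|)\leq|E\setminus X|.
\end{align*}
Hence there are pairwise disjoint sets $E_{t,p}\subset E$, with $1\leq t\leq e$, such that $E_{t,p}$ is a basis of $M_p$.

Let $E_t=\bigcup_pE_{t,p}$. Then $|E_t|=\rho$, and $K_{E_t}+pH=H$ for all primes $p$ dividing $|H|$. It follows that $K_{E_t}=H$. In other words, $A_t=\{g_i\colon i\in E_t\}$ affinely generates $H$.

Now let $e\leq j\leq m$ and $y\in H$. By \eqref{room} there is a set $T'\subset E$ with $j-e$ elements which is disjoint from $E_1,\ldots,E_e$. By Corollary~\ref{cover} we can choose $i_t\in E_t$ such that $g_{i_1}+\cdots+g_{i_e}=y-\sigma(T')$. Then $T=T'\cup\{i_1,\ldots,i_e\}$ has $j$ elements and $\sigma(T)=y$.
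\end{proof}

We come to the main result.

\begin{Theorem}\label{main}
Let $G\neq 0$ be a finite abelian group, and let $q$ be a multiple of $\exp(G)$ with $q\geq\lambda(G)\dstar(G)$. Then
\[
\s_q(G)=q+\D(G)-1.
\]
\end{Theorem}

\begin{proof}
Let $m=\D(G)-1$ and $N=q+m$. In view of Lemma~\ref{basic}(b) we have to show that any sequence $g_1,\ldots,g_N$ has $q$ terms with sum zero. Passing to the complement, we look for a set $T\subset[N]$ with $|T|=m$ and $\sigma(T)=\sigma([N])$.

Let $g$, $H$ and $E$ be as in Theorem~\ref{coset}. Since $qg=0$, a sum of $q$ terms does not change when $g$ is subtracted from all terms. So we may assume that $g=0$.

Then $\sigma([N]\setminus E)\equiv\sigma([N])$ modulo $H$. Choose a minimal set $T_0\subset[N]\setminus E$ with $\sigma(T_0)\equiv\sigma([N])$ modulo $H$. By minimality, the terms indexed by $T_0$ form a zero-sum free sequence in $G/H$. Therefore $|T_0|\leq\D(G/H)-1$, and Lemma~\ref{basic}(a) shows that
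\[
\dstar(H)\leq m-|T_0|\leq m.
\]
By Theorem~\ref{coset} there is a set $T_1\subset E$ with $|T_1|=m-|T_0|$ and $\sigma(T_1)=\sigma([N])-\sigma(T_0)$. The set $T=T_0\cup T_1$ has the required properties.
\end{proof}

If $G$ has rank $r$ and exponent $n$, then $\dstar(G)<rn$ and $\lambda(G)<(r+1)\Omega(n)$. Thus we have

\begin{Corollary}\label{rank}
Let $G$ be a finite abelian group of rank $r$ and exponent $n>1$. Then $\s_{kn}(G)=kn+\D(G)-1$ for all $k\geq r(r+1)\Omega(n)$.
\end{Corollary}

For $G=C_n^r$, Gao's theorem gives this conclusion for $k\geq n^{r-1}$.

\section{Normality of toric rings}

Let $K$ be a field and $h_1,\ldots,h_s\in G$. We denote by $R$ the subring of $K[x_1,\ldots,x_s]$ spanned by the monomials $x_1^{a_1}\cdots x_s^{a_s}$ with $\sum_ia_ih_i=0$. The ring of invariants of a finite abelian group acting diagonally on a polynomial ring is of this form. Let $R^{(q)}=\bigoplus_{j\geq 0}R_{jq}$ be the $q$th Veronese subring of $R$. The theorem of Erd\H{o}s, Ginzburg and Ziv implies that $R^{(q)}$ is generated by $R_q$ for $q=|G|$; see Kannan, Pattanayak and Sardar \cite{KPS}. By Theorem~\ref{main} a much smaller degree is enough for groups of large rank.

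\begin{Corollary}\label{normal}
Let $G\neq 0$, and let $q$ be a multiple of $\exp(G)$ with $q\geq\lambda(G)\dstar(G)$. Then the toric ring generated by the monomials of degree $q$ in $R$ is equal to $R^{(q)}$. In particular, it is normal and Cohen--Macaulay.
\end{Corollary}

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{basic}(c) we have $q\geq\D(G)$, and hence $\s_q(G)<2q$. A monomial $x_1^{a_1}\cdots x_s^{a_s}\in R$ of degree $jq$ with $j\geq 2$ determines a sequence of length $jq$ in which $h_i$ is repeated $a_i$ times. This sequence has $q$ terms with sum zero. So the monomial is the product of monomials in $R_q$ and $R_{(j-1)q}$, and the first assertion follows by induction on $j$.

The exponent vectors of $R^{(q)}$ are the nonnegative vectors in a subgroup of $\ZZ^s$. Hence $R^{(q)}$ is normal, and it is Cohen--Macaulay by Hochster's theorem \cite{Ho}.
\end{proof}

The factor $\lambda(G)$ enters only in Theorem~\ref{coset}. There a whole generating set is reserved for each of the $\dstar(H)$ summands, although only one of its elements is used. Since Corollary~\ref{cover} is sharp, a proof of the full conjecture along these lines would have to allow the generating sets to share terms.

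\end{document}
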